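\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\bb{{\mathfrak b}}
\def\cc{{\mathfrak c}}
\def\hh{{\mathfrak h}}
\def\spl{{\mathfrak s}}
\def\tow{{\mathfrak t}}
\def\supp{{\rm supp}}
\def\poset{{\mathbb P}}
\def\qposet{{\mathbb Q}}
\def\forces{\Vdash}
\def\res{\upharpoonright}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par}
\def\define{\par\bigskip\noindent Define. }
\def\heading#1{\bigskip\begin{center}#1\end{center}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
{\large OCA with a small splitting family}\footnote{Mathematics Subject
Classification 2020: 03E35, 03E17, 03E02}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\par\centerline{Abstract}\par
The open coloring axiom OCA says that an open graph on a separable metric
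space either has an uncountable clique or is countably chromatic. A splitting
family is a family of subsets of $\omega$ such that each infinite subset of
$\omega$ is cut into two infinite pieces by one of its members. We prove that
OCA is relatively consistent with the existence of a splitting family of size
$\omega_1$. Thus OCA implies neither $\spl>\omega_1$ nor $\hh>\omega_1$.
\end{quote}

We show that Todorcevic's open coloring axiom is consistent with
$\spl=\omega_1$. Here $\spl$ is the least size of a splitting family; see Blass
\cite{blass} for this and the other cardinals below. The problem is part of the
question of how much of Martin's axiom is contained in OCA. Todorcevic
\cite{tod} proved that OCA implies $\bb=\omega_2$, and Farah \cite{farah}
proved that it does not imply $\tow>\omega_1$. We have $\tow\leq\hh\leq\spl$,
and to our knowledge it has been open whether OCA implies $\hh>\omega_1$, or at
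least $\spl>\omega_1$. Farah's model is obtained by forcing with a Suslin tree.
That forcing is ccc and adds no reals, so it cannot lower $\spl$.

The main idea comes from Miller \cite{miller}, who makes a generic MAD family,
or a strong splitting family, into a Q-set. His conditions protect not only a
point but also a closed set of variants of it. These extra promises keep room
for changing one bit of a generic real after a name has been decided. We do the
same to Todorcevic's forcing for OCA \cite{tod}, by allowing a condition to
mention points which are not vertices of the given graph. They keep room for a
second condition, whose Cohen real has a bit that we can still choose.

Baumgartner and Dordal \cite{bd} showed that $\spl=\omega_1$ in the Hechler
model, and Judah and Shelah \cite{js} extended this to iterations of Suslin ccc
posets. The posets used for OCA are not of this kind. Switzer \cite{switzer}
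showed that the related posets for making $\aleph_1$-dense sets isomorphic add
pseudointersections to towers, and we give a similar example for cliques after
the main proof. Notaro \cite{notaro} recently separated OCA from Baumgartner's
axiom, in a model of MA$_{\aleph_1}$. In our model $\spl=\hh=\omega_1$ and
$\bb=\cc=\omega_2$, and the splitting family is club-splitting in the sense of
Brendle and Raghavan \cite{br}.

\begin{theorem}\label{main}
If ZFC is consistent, then so is ZFC together with OCA, $\cc=\omega_2$ and
$\spl=\omega_1$.
\end{theorem}
\proof
We add Cohen reals $x_\alpha\subseteq\omega$ for $\alpha<\omega_1$ and then
iterate ccc posets which add cliques. Most of the work goes into showing that
each infinite set in the final model is split by $x_\alpha$ for a club of
$\alpha$.

It is enough to deal with the subgraphs of one graph. Identify $2^\omega$ with
$P(\omega)\times P(\omega)$, and call distinct points $(a,b)$ and $(a',b')$
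{\em adjacent} iff $a\cap b'$ and $a'\cap b$ are both nonempty. This relation
is open. Given any open graph on a metric space with base $\{O_n:n<\omega\}$,
the map
$$y\mapsto\big(\{n:y\in O_n\},\ \{n:y\mbox{ is joined to every point of }O_n\}\big)$$
is a graph isomorphism onto a subset of $2^\omega$. So OCA is equivalent to the
statement that every $Y\subseteq2^\omega$ contains an uncountable clique or is
a countable union of independent sets. The closure of an independent set is
independent. Applying the map to the complete graph on $2^\omega$, with the
usual base, shows that there is a perfect clique.

\define A {\em box} in $(2^\omega)^n$ is a set
$[s_0]\times\cdots\times[s_{n-1}]$ with $s_k\in2^{<\omega}$. Two $n$-tuples are
{\em adjacent} iff they are adjacent in each coordinate. Two boxes are adjacent
iff every tuple in one is adjacent to every tuple in the other. By compactness
this is absolute. A nonempty closed set $F\subseteq(2^\omega)^n$, $n\geq1$, is
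{\em branching} iff each nonempty relatively open subset of $F$ contains two
adjacent tuples.

\bigskip
Adjacent tuples lie in adjacent boxes, and every finite power of a perfect
clique is branching.

\heading{A new clique forcing}

Suppose $Y\subseteq2^\omega$ is not countably chromatic, and let $\theta$ be a
large regular cardinal.

\define A {\em system for $Y$} consists of countable models
$N_\gamma\prec H(\theta)$ and tuples $c_\gamma\in(2^\omega)^{n_\gamma}$, for
$\gamma<\omega_1$, such that
\begin{enumerate}
\item the $N_\gamma$ are increasing, every real is in one of them, and
$c_\gamma\in N_{\gamma+1}$;
\item if $\gamma$ is even, then $n_\gamma=1$ and $c_\gamma$ is a point of $Y$
which lies in no closed independent set belonging to $N_\gamma$;
\item if $\gamma$ is odd, then $c_\gamma$ lies in a branching set
$F_\gamma\in N_\gamma$, but in no closed nowhere dense subset of $F_\gamma$
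belonging to $N_\gamma$;
\item every branching set is $F_\gamma$ for some odd $\gamma$.
\end{enumerate}

An {\em index} is a pair $i=(\gamma,k)$ with $k<n_\gamma$. Its {\em level} is
$\gamma$, and it names the point $z_i=c_\gamma(k)$. For a tuple $\bar\imath$ of
indices, $z_{\bar\imath}$ is the corresponding tuple of points.

\define $a\in\qposet$ iff $a$ is a finite set of indices and $z_i$ is adjacent
to $z_j$ for all distinct $i,j\in a$. The order is reverse inclusion.

\bigskip
With only the even levels this is Todorcevic's poset. The odd levels supply the
extra points. The next proof is the usual closure argument of \cite{ars} and
\cite{tod}, with one more case.

\begin{lemma}\label{free}
Let $\bar\imath$ be a nonempty tuple of distinct indices of level at least
$\gamma$. If $Z\in N_\gamma$ is closed and $z_{\bar\imath}\in Z$, then $Z$
contains two adjacent tuples.
\end{lemma}
\proof
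We use induction on the number of levels in $\bar\imath$. Let $\beta$ be the
highest, and write $z_{\bar\imath}=(v,t)$ where $t$ is the part of level
$\beta$. The section $Z_v$ is closed, belongs to $N_\beta$, and contains $t$.
If $\beta$ is even, $Z_v$ is therefore not independent. If $\beta$ is odd, then
$t=\pi(c_\beta)$ for a coordinate projection $\pi$, so
$F_\beta\cap\pi^{-1}(Z_v)$ has nonempty interior in $F_\beta$. In either case
$Z_v$ meets two adjacent boxes $B$ and $B'$.

If $v$ is empty we are done. Otherwise let
$$Z'=\{w: Z_w\mbox{ meets both }B\mbox{ and }B'\}.$$
This set is closed by compactness, belongs to $N_\gamma$, and contains $v$. By
induction it contains adjacent tuples $w$ and $w'$. Complete $w$ to a member of
$Z$ by a tuple from $B$, and $w'$ by a tuple from $B'$.
\qed

\begin{lemma}\label{ccc}
$\qposet$ is ccc, and some condition forces that $Y$ contains an uncountable
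clique.
\end{lemma}
\proof
Given $\omega_1$ distinct conditions, we may assume that they form a
$\Delta$-system whose parts outside the root are $n$-tuples $\bar\imath_\nu$.
We may also assume that the tuples $z_{\bar\imath_\nu}$ lie in one box whose
$n$ factors are pairwise adjacent. The closure of
$\{z_{\bar\imath_\nu}:\nu<\omega_1\}$ belongs to some $N_\gamma$, and some
$\bar\imath_\nu$ has all its levels above $\gamma$. By Lemma \ref{free} the
closure contains two adjacent tuples. Hence two of the $z_{\bar\imath_\nu}$ are
adjacent, and the union of these two conditions is a condition.

The points $c_\gamma\in Y$ with $\gamma$ even are distinct, since
$c_\gamma\notin N_\gamma$. By the ccc, some condition forces that uncountably
many of the conditions $\{(\gamma,0)\}$, $\gamma$ even, are in the generic
filter.
\qed

\heading{The $\omega_2$ iteration}

The ground model is $L$. We use CH, $\diamondsuit$ on the ordinals of
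cofinality $\omega_1$ below $\omega_2$, and $\diamondsuit^*$. The last gives
countable sets ${\cal D}_\alpha$ such that for every
$\Omega\subseteq\omega\times\omega_1$ we have
$\Omega\cap(\omega\times\alpha)\in{\cal D}_\alpha$ for a club of
$\alpha<\omega_1$. We fix a well-ordering of $H(\theta)$ and take elementary
submodels with respect to it.

A condition will be a function $p$ on $\omega_2$ whose support
$\supp(p)=\{\eta:p(\eta)\neq\emptyset\}$ is finite. Its values are in
$2^{<\omega}$ for $\eta<\omega_1$, and are finite subsets of
$\omega_1\times\omega$ for $\eta\geq\omega_1$. We put $p\leq q$ iff
$p(\eta)\supseteq q(\eta)$ for all $\eta$. The conditions in $\poset_\xi$ have
support contained in $\xi$.

For the bookkeeping, let $H$ be the set of pairs $(r,\dot y)$ where $r$ is such
a function and $\dot y$ is a countable set of pairs $((n,b),r')$ with
$n<\omega$, $b<2$ and $r'$ such a function. We think of $\dot y$ as a nice name
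for a real. Let $H_\xi$ be the part of $H$ in which all supports are contained
in $\xi$. By CH and $\diamondsuit$ there are $W_\xi\subseteq H_\xi$ such that
for every $W\subseteq H$ we have $W\cap H_\xi=W_\xi$ for stationarily many
$\xi$ of cofinality $\omega_1$.

\define $\poset_{\omega_1}$ consists of all the functions supported in
$\omega_1$. It adds Cohen reals, and $x_\alpha$ is the set whose characteristic
function is added at coordinate $\alpha$. At limits
$\poset_\lambda=\bigcup_{\xi<\lambda}\poset_\xi$.

\bigskip
Suppose that $\omega_1\leq\xi<\omega_2$ and $\poset_\xi$ is ccc of size
$\omega_1$. Let $\dot Y_\xi$ name the set
$\{\dot y^G:(r,\dot y)\in W_\xi,\ r\in G\}$ if this is a set of reals which is
not countably chromatic, and name $2^\omega$ otherwise. By CH we can list the
nice $\poset_\xi$-names for reals in type $\omega_1$. We can also choose, for
odd $\gamma$, integers $n_\gamma$ and names $\dot F_\gamma$ for branching
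subsets of $(2^\omega)^{n_\gamma}$ so that every branching set in the extension
is named.

By recursion on $\gamma$ choose increasing countable models
$M_\gamma\prec H(\theta)$ and names $\dot c_\gamma$. Put into $M_\gamma$ the
iteration up to $\xi$, the ordinal $\gamma$, the set ${\cal D}_\gamma$, the
$\gamma$th nice name, $\dot F_\gamma$ if $\gamma$ is odd, and the earlier
$\dot c_\beta$. Then let $\dot c_\gamma$ name a tuple satisfying (2) or (3) for
$N_\gamma=M_\gamma[G]$. There is one because $N_\gamma$ is countable. This
gives a name for a system for $\dot Y_\xi$. Call its points $\dot z^\xi_i$ and
its poset $\dot\qposet_\xi$.

\define $p\in\poset_{\xi+1}$ iff $\supp(p)\subseteq\xi+1$,
$p\res\xi\in\poset_\xi$, and $p\res\xi\forces p(\xi)\in\dot\qposet_\xi$.

\bigskip
These conditions are dense in the usual finite support iteration. By Lemma
\ref{ccc} each $\poset_\xi$ is ccc, and $\poset_{\omega_2}$ forces
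$\cc=\omega_2$.

To check OCA, suppose $p$ forces that $\dot Y\subseteq2^\omega$ is not
countably chromatic. Let $W$ be the set of $(r,\dot y)\in H$ such that
$r\in\poset_{\omega_2}$, $\dot y$ names a real, and
$r\forces\dot y\in\dot Y$. For each $r\leq p$ and each nice name for a sequence
of closed independent sets, there is $(r',\dot y)\in W$ such that $r'\leq r$
forces $\dot y$ to be in none of them. Choose $\xi>\omega_1$ of cofinality
$\omega_1$, above the support of $p$ and closed under a choice of such
witnesses, with $W\cap H_\xi=W_\xi$. Every nice $\poset_\xi$-name for such a
sequence is a $\poset_\eta$-name for some $\eta<\xi$. So $p$ forces that
$\dot Y_\xi$ is the set named by $W_\xi$, and hence that
$\dot Y_\xi\subseteq\dot Y$. By Lemma \ref{ccc} some extension of $p$ forces
that $\dot Y$ contains an uncountable clique.

\heading{Frames}

A frame is a finite object which keeps two conditions compatible, and keeps
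their Cohen reals disjoint above a given integer $\ell$. Fix $\ell<\omega$ and
$\omega_1\leq\xi<\omega_2$.

\define A {\em frame} $\Phi$ for $\poset_\xi$ consists of
\begin{enumerate}
\item a finite set $D\subseteq\xi$;
\item for $\eta\in D\cap\omega_1$, a string $\Phi(\eta)\in2^{<\omega}$;
\item for $\eta\in D\setminus\omega_1$, a finite set $\Phi(\eta)$ of pairwise
adjacent boxes in $2^\omega$, each with one label, which is $L$, $R$, or an
element of $\omega_1\times\omega$;
\item finite sets $u_L,u_R\subseteq\omega$ with $u_L\cap u_R\subseteq\ell$.
\end{enumerate}
We call $\Phi(\eta)$ the {\em entry} at $\eta$.

\define For $p\in\poset_\xi$ and $\alpha<\omega_1$, the pair $(p,\alpha)$
{\em fits $\Phi$ on the left} iff
\begin{enumerate}
\item $p(\eta)\subseteq\Phi(\eta)$ for $\eta\in D\cap\omega_1$;
\item for $\eta\in D\setminus\omega_1$ and $i\in p(\eta)$, there is a box $B$
in $\Phi(\eta)$, labelled $L$ or $i$, such that
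$p\res\eta\forces\dot z^\eta_i\in B$;
\item $n\in u_L$ whenever $p(\alpha)(n)=1$.
\end{enumerate}
Fitting on the right is defined with $R$ in place of $L$.

\begin{lemma}\label{union}
Suppose $(p,\alpha)$ fits $\Phi$ on the left, $(q,\beta)$ fits $\Phi$ on the
right, and $\supp(p)\cap\supp(q)\subseteq D$. Then the coordinatewise union
$p\cup q$ is a condition.
\end{lemma}
\proof
We check $(p\cup q)\res\eta$ by induction on $\eta$. Only the coordinates in
$D$ matter. Below $\omega_1$ the two strings are comparable. At any other
$\eta\in D$, distinct indices $i\in p(\eta)$ and $j\in q(\eta)$ are forced into
boxes with different labels, and such boxes are adjacent.
\qed

\define An {\em array} is a sequence $I=\langle I_\alpha:\alpha<\omega_1\rangle$
of open, i.e., downward closed, subsets of $\poset_\xi$. A frame $\Phi$ is
{\em left-good} for $I$ iff there are a stationary $S\subseteq\omega_1$ and
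{\em witnesses} $p_\alpha\in I_\alpha$, $\alpha\in S$, such that each
$(p_\alpha,\alpha)$ fits $\Phi$ on the left and the sets
$\supp(p_\alpha)\setminus D$ are pairwise disjoint. Right-good is defined in
the same way. Arrays $I$ and $J$ are {\em matched} iff some frame is left-good
for $I$ and right-good for $J$.

\bigskip
Interchanging $L$ and $R$ shows that being matched is symmetric. Let
$\langle\Phi_j:j<\omega_1\rangle$ be the least enumeration of the frames for
$\poset_\xi$.

\define $R_\alpha(J)$ is the set of $p\in\poset_\xi$ such that $(p,\alpha)$
fits on the left some $\Phi_j$, $j<\alpha$, which is right-good for $J$.

\bigskip
By Lemma \ref{union}, such a $p$ is compatible with all but finitely many of
the witnesses that $\Phi_j$ is right-good.

\begin{lemma}\label{fodor}
$I$ and $J$ are matched iff $I_\alpha\cap R_\alpha(J)\neq\emptyset$ for
stationarily many $\alpha$.
\end{lemma}
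\proof
The forward direction is clear. For the converse choose
$p_\alpha\in I_\alpha\cap R_\alpha(J)$. By pressing down we may assume, on a
stationary set, that one frame $\Phi$ works for all $\alpha$, that the supports
form a $\Delta$-system, and that the $p_\alpha$ agree on the part of the root
below $\omega_1$. Add the root to $D$. The entry at a new coordinate below
$\omega_1$ is the common string, and at any other new coordinate it is the
single box $2^\omega$ labelled $L$. The new frame is left-good for $I$. It is
still right-good for $J$, since we need only discard the finitely many
witnesses whose supports contain a new coordinate.
\qed

\bigskip
The main lemma says that one side can meet dense sets without losing the other.

\begin{lemma}\label{extend}
Let $\omega_1\leq\xi<\omega_2$, and let $I$ and $J$ be matched arrays in
$\poset_\xi$. If each $I'_\alpha$ is an open dense subset of $I_\alpha$, then
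$I'$ and $J$ are matched.
\end{lemma}
\proof
We use induction on $\xi$. Let $\Phi$ match $I$ and $J$, with witnesses
$p_\alpha$ for $\alpha\in S$ and $q_\beta$ for $\beta\in T$.

\medskip\noindent
Case 1. $\xi=\omega_1$.

Assume $S\cap D=\emptyset$. Extend $p_\alpha(\eta)$ to $\Phi(\eta)$ for
$\eta\in D$, and add zeros to $p_\alpha(\alpha)$ until its length exceeds every
element of $u_R$. Then extend to some $s_\alpha\in I'_\alpha$. On a stationary
set the strings $s_\alpha(\alpha)$ and $s_\alpha(\eta)$, $\eta\in D$, do not
depend on $\alpha$. Replace $\Phi(\eta)$ by $s_\alpha(\eta)$, and add to $u_L$
all $n$ with $s_\alpha(\alpha)(n)=1$. No new $n$ is in $u_R$, so this is a
frame, and it is right-good for $J$. Now apply Lemma \ref{fodor}.

\medskip\noindent
Case 2. $\xi>\omega_1$ is a limit.

Choose $\zeta$ with $\omega_1\leq\zeta<\xi$ and $D\subseteq\zeta$. In
$\poset_\zeta$ the array of extensions of the $p_\alpha\res\zeta$ is matched
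with the array of extensions of the $q_\beta\res\zeta$. (The other terms of
these arrays are empty.) The conditions which extend $s\res\zeta$ for some
$s\leq p_\alpha$ in $I'_\alpha$ are open and dense below $p_\alpha\res\zeta$.
By induction there is a frame $\Psi$ for $\poset_\zeta$ with left witnesses
$r_\alpha\leq s_\alpha\res\zeta$, where $s_\alpha\in I'_\alpha$, and right
witnesses $r'_\beta\leq q_\beta\res\zeta$. The conditions
$r'_\beta\cup q_\beta\res[\zeta,\xi)$ show that $\Psi$ is right-good for $J$.
The conditions $r_\alpha\cup s_\alpha\res[\zeta,\xi)$ are in $I'_\alpha$ and
fit $\Psi$ on the left. Again Lemma \ref{fodor} applies.

\heading{Keeping room}

It remains to pass from $\xi$ to $\xi+1$, and this is where the odd levels are
used. Assume that the lemma holds for $\poset_\xi$. Until further notice all
names are $\poset_\xi$-names, $G$ is $\poset_\xi$-generic, and $M_\gamma$,
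$c_\gamma$, $z_i$ are those chosen at stage $\xi$.

We identify a name $\dot J$ for a subset of $\omega_1$ with the array
$J_\alpha=\{p:p\forces\alpha\in\dot J\}$. It is {\em null} iff
$J_\alpha=\emptyset$ for a club of $\alpha$. A countable union of null names is
null. A statement holds for {\em almost all} $\alpha$ iff it is forced for
every $\alpha$ in some ground model club.

\define $\alpha$ {\em sees} $\dot J$ iff $R_\alpha(J)$ is dense below some
member of $G$. Let $\sigma(\dot J)$ name the set of $\alpha$ which see
$\dot J$.

\bigskip
It follows from the definition that $\sigma$ is monotone, and that nothing sees
a name which is forced to be empty.

\bigskip\noindent
{\bf Claim 1.}
\begin{enumerate}
\item[(a)] $\dot I$ and $\dot J$ are matched iff $\dot I\cap\sigma(\dot J)$ is
not null. Hence $\dot I\cap\sigma(\dot J)$ is null iff
$\dot J\cap\sigma(\dot I)$ is null.
\item[(b)] If $\forces\dot J\subseteq\bigcup_{n<\omega}\dot J_n$, then for
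almost all $\alpha$, if $\alpha$ sees $\dot J$ it sees some $\dot J_n$.
\item[(c)] If $\varphi$ is a sentence and
$\forces(\dot J\neq\emptyset\to\varphi)$, then
$\forces(\sigma(\dot J)\neq\emptyset\to\varphi)$.
\item[(d)] Given $\dot J_n$ for $n<\omega$, for almost all $\alpha$ the set
$\{n:\alpha\mbox{ sees }\dot J_n\}$ belongs to $M_\alpha[G]$.
\end{enumerate}

Proof: (a) A condition which forces $\alpha\in\dot I\cap\sigma(\dot J)$ has an
extension in $I_\alpha\cap R_\alpha(J)$. So one direction follows from Lemma
\ref{fodor}. For the other, let $I'_\alpha$ be the set of $p\in I_\alpha$ such
that $R_\alpha(J)$ is either dense below $p$ or contains no extension of $p$.
This is open and dense in $I_\alpha$. By the induction hypothesis and Lemma
\ref{fodor}, for stationarily many $\alpha$ there is
$p\in I'_\alpha\cap R_\alpha(J)$. Such a $p$ satisfies the first alternative,
so it forces $\alpha\in\dot I\cap\sigma(\dot J)$.

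(b) Let $\dot I=\sigma(\dot J)\setminus\bigcup_n\sigma(\dot J_n)$. By (a) each
$\dot J_n\cap\sigma(\dot I)$ is null, and so $\dot J\cap\sigma(\dot I)$ is
null. By (a) again, $\dot I=\dot I\cap\sigma(\dot J)$ is null.

(c) Every member of $R_\alpha(J)$ is compatible with a condition which forces
$\dot J\neq\emptyset$, and so does not force $\neg\varphi$. Hence any condition
below which $R_\alpha(J)$ is dense forces $\varphi$.

(d) Let $\Omega=\{(n,j):\Phi_j\mbox{ is right-good for }\dot J_n\}$. For a club
of $\alpha$ we have
$\Omega\cap(\omega\times\alpha)\in{\cal D}_\alpha\subseteq M_\alpha$. The
sequence $\langle R_\alpha(\dot J_n):n<\omega\rangle$ is definable from this
set, $\alpha$, $\ell$, and the iteration up to $\xi$, so it is in $M_\alpha$.
This proves Claim 1.

\bigskip
Now let $n\geq1$ and let $\dot J$ name a subset of a ground model set $T$.
Suppose that for each $\beta\in T$ we are given, in the ground model, an
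$n$-tuple $\bar\imath_\beta$ of distinct indices of level at least $\beta$. For
a box $B\subseteq(2^\omega)^n$ let
$$\dot J_B=\{\beta\in\dot J:z_{\bar\imath_\beta}\in B\},$$
and in the extension let
$$K_\alpha=\{t\in(2^\omega)^n:\alpha\mbox{ sees }\dot J_B
\mbox{ for every box }B\ni t\}.$$
This is a closed set.

\bigskip\noindent
{\bf Claim 2.} For almost all $\alpha$ and every box $B$, if $\alpha$ sees
$\dot J_B$, then $K_\alpha\cap B$ is branching.

\medskip
Proof: Say that $\alpha$ sees $B$ if it sees $\dot J_B$. By Claim 1(b), for
almost all $\alpha$ every box seen by $\alpha$ contains a decreasing sequence
of boxes which are seen and shrink to a point. This point is in $K_\alpha$. So
$\alpha$ sees a box iff $K_\alpha$ meets it. It is therefore enough to fix $B$
and show that
$$\dot I=\{\alpha:\alpha\mbox{ sees }B,
\mbox{ but no two adjacent boxes inside }B\}$$
is null. Suppose not. Since $\dot I\subseteq\sigma(\dot J_B)$, Claim 1(a) shows
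that $\dot J_B\cap\sigma(\dot I)$ is not null.

List the boxes of $(2^\omega)^n$ as $B_k$, $k<\omega$. For $t\in2^{<\omega}$
let $\dot I_t$ name the set of $\alpha\in\dot I$ such that for every $k<|t|$,
$\alpha$ sees $B_k$ iff $t(k)=1$. For almost all $\beta$ the following hold.
\begin{enumerate}
\item If $\beta$ sees $\dot I_t$, then it sees $\dot I_{t0}$ or $\dot I_{t1}$.
\item If $\beta$ sees $\dot I_t$ and $t(k)=0$, then $\beta\notin\dot J_{B_k}$.
\item The tree $\{t:\beta\mbox{ sees }\dot I_t\}$ belongs to $M_\beta[G]$.
\end{enumerate}
Here (1) is Claim 1(b) and (3) is Claim 1(d). For (2), note that
$\dot I_t\cap\sigma(\dot J_{B_k})$ is forced to be empty, and apply Claim 1(a).

Choose $\beta$ and $G$ such that (1)--(3) hold and $\beta$ is in the
interpretation of $\dot J_B\cap\sigma(\dot I)$. The tree in (3) is nonempty and
has no terminal nodes, so it has a branch $f\in M_\beta[G]$. The set
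$$Z=B\setminus\bigcup\{B_k:f(k)=0\}$$
is closed and belongs to $M_\beta[G]$. By (2) it contains
$z_{\bar\imath_\beta}$. By Lemma \ref{free}, $Z$ meets two adjacent boxes
$B_k,B_{k'}\subseteq B$, and so $f(k)=f(k')=1$. But then for $m>k,k'$ the name
$\dot I_{f\res m}$ is forced to be empty, although $\beta$ sees it. This proves
Claim 2.

\bigskip\noindent
Case 3. The step from $\xi$ to $\xi+1$.

Let $I$, $I'$, $J$, $\Phi$, $p_\alpha$ ($\alpha\in S$) and $q_\beta$
($\beta\in T$) be as at the start of the proof, now for $\poset_{\xi+1}$. We
may assume $\xi\in D$: if not, discard at most two witnesses and give $\Phi$
the empty entry at $\xi$. By pressing down we may assume that $q_\beta(\xi)$
consists of a fixed set $\rho$ together with an $n$-tuple $\bar\imath_\beta$ of
indices of level at least $\beta$. We may also assume that no index in
$\bar\imath_\beta$ is in $\rho$ or is a label in $\Phi(\xi)$. Put
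$$\dot A=\{\alpha\in S:p_\alpha\res\xi\in\dot G\}\quad\mbox{and}\quad
\dot C=\{\beta\in T:q_\beta\res\xi\in\dot G\}.$$
These are matched by the part of $\Phi$ below $\xi$, so
$\dot A\cap\sigma(\dot C)$ is not null.

There are only countably many possible entries $e$ at $\xi$ whose labels are
$L$, $R$, or elements of $\rho$. For each of them define two names.
\begin{enumerate}
\item $\alpha\in\dot A_e$ iff there is $s\in I'_\alpha$ with
$s\res\xi\in\dot G$ such that, for every $i\in s(\xi)$, the point $z_i$ is in a
box of $e$ labelled $L$ or $i$.
\item $\beta\in\dot C_e$ iff $\beta\in\dot C$ and, for every
$i\in q_\beta(\xi)$, the point $z_i$ is in a box of $e$ labelled $R$ or $i$.
\end{enumerate}

\noindent
{\bf Claim 3.} For almost all $\alpha$, if $\alpha\in\dot A\cap\sigma(\dot C)$,
then $\alpha\in\dot A_e\cap\sigma(\dot C_e)$ for some $e$.

\medskip
Proof: We use Claim 2 for $\dot C$ and countably many instances of Claim 1(b),
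all chosen in the ground model. Take $\alpha$ in a club where these are forced,
and work in an extension in which $\alpha\in\dot A\cap\sigma(\dot C)$.

Consider the ways of choosing pairwise adjacent boxes $U_i$ ($i\in\rho$) and
$V_k$ ($k<n$) in $2^\omega$, where $U_i$ is inside a box of $\Phi(\xi)$
labelled $R$ or $i$, and $V_k$ is inside a box of $\Phi(\xi)$ labelled $R$.
Write $V=\prod_{k<n}V_k$. The sets
$$\{\beta\in\dot C:z_{\bar\imath_\beta}\in V\mbox{ and }
z_i\in U_i\mbox{ for all }i\in\rho\}$$
cover $\dot C$, so $\alpha$ sees one of them. Fix that choice of boxes. By
Claim 1(c), $z_i\in U_i$ for $i\in\rho$. For
$i\in p_\alpha(\xi)\setminus\rho$ the point $z_i$ is in a box of $\Phi(\xi)$
labelled $L$ or $i$, and this box is adjacent to all the $U_j$ and $V_k$. So
the points named by $p_\alpha(\xi)\cup\rho$, together with the coordinates of
any tuple in $V$, are pairwise adjacent.

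Assume for now that $n\geq1$. Since $\alpha$ sees $\dot C_V$, Claim 2 shows
that $F=K_\alpha\cap V$ is branching. Hence $F=F_\gamma$ for some odd $\gamma$,
and
$$a=p_\alpha(\xi)\cup\rho\cup\{(\gamma,k):k<n\}$$
is a condition in $\qposet_\xi$. Since $I'_\alpha$ is dense below $p_\alpha$,
by genericity there is $s\in I'_\alpha$ with $s\res\xi\in G$ and
$s(\xi)\supseteq a$.

The tuple $c_\gamma$ has kept room for the right side. To see this, note that
for each $m$ the set of $t\in F$ which are adjacent to no $t'\in F$ agreeing
with $t$ up to $m$ in every coordinate is closed and nowhere dense in $F$. It
belongs to $M_\gamma[G]$, so it does not contain $c_\gamma$. Thus there are
tuples $t\in F$ adjacent to $c_\gamma$ and arbitrarily close to it. If $t$ is
close enough, then the coordinates of $t$ and the points named by $s(\xi)$ are
pairwise adjacent.

Put pairwise adjacent boxes around all these points. Label the boxes around the
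coordinates of $t$ by $R$, the box around $z_i$ by $i$ if $i\in\rho$, and the
others by $L$. This is the entry $e$, and $s$ shows that $\alpha\in\dot A_e$.
Let $B$ be the product of the boxes labelled $R$. Since $t\in K_\alpha$,
$\alpha$ sees $\dot C_B$. It is forced that $\dot C_B$ is covered by $\dot C_e$
and
$$\{\beta\in\dot C:\mbox{for some }i\in\rho,\ z_i
\mbox{ is not in the box of $e$ labelled }i\}.$$
By Claim 1(c), $\alpha$ does not see the latter set. So it sees $\dot C_e$.

If $n=0$, take $a=p_\alpha(\xi)\cup\rho$, omit $F$ and $t$, and use $\dot C$ in
place of $\dot C_B$. This proves Claim 3.

\bigskip
It follows that for some $e$ the name $\dot A_e\cap\sigma(\dot C_e)$ is not
null, so $\dot A_e$ and $\dot C_e$ are matched. Among the conditions forcing
$\alpha\in\dot A_e$, consider those $r$ which extend $s\res\xi$ for some
$s\in I'_\alpha$ and force, for each $i\in s(\xi)$, that $z_i$ lies in a
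specific box of $e$ labelled $L$ or $i$. They form an open dense subset. The
same is true on the right, with $q_\beta$ in place of $s$ and $R$ in place of
$L$. Applying the induction hypothesis once on each side, we get a frame $\Psi$
for $\poset_\xi$ which matches these two smaller arrays. Add the entry $e$ to
$\Psi$ at $\xi$, and extend the witnesses by the corresponding $s(\xi)$ and
$q_\beta(\xi)$. The resulting frame is left-good for $I'$ and right-good for
$J$. This proves Lemma \ref{extend}.
\qed

\heading{The Cohen reals remain splitting}

Lemma \ref{extend} and Claim 1 now hold for every $\ell$ and every $\xi$ with
$\omega_1\leq\xi<\omega_2$. Each infinite subset of $\omega$ in the final model
has a $\poset_\xi$-name $\tau$ for one of these $\xi$. Fix such a $\tau$ and
$k<\omega$. We show that
$$\dot J=\{\alpha:\tau\setminus k\subseteq x_\alpha\}$$
is null. Suppose it is not.

\bigskip\noindent
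{\bf Claim 4.} For some $\ell\geq k$, $\dot J$ is matched with itself.

\medskip
Proof: Start with $\ell=0$. Choose $q_\beta\in J_\beta$ for stationarily many
$\beta$. We may assume that the supports form a $\Delta$-system with root $D$,
and that the strings $q_\beta(\beta)$ and $q_\beta(\eta)$,
$\eta\in D\cap\omega_1$, do not depend on $\beta$. Use the latter strings as
entries, and at the other coordinates in $D$ use the box $2^\omega$ labelled
$R$. Put $u_L=\emptyset$ and $u_R=\{n:q_\beta(\beta)(n)=1\}$. This frame is
right-good for $\dot J$, and the empty condition fits it on the left. So the
canonical name for $\omega_1$ is matched with $\dot J$. By Claim 1(a) there are
$\alpha$ and $s$ such that $R_\alpha(J)$ is dense below $s$.

By Lemma \ref{union}, $s$ is compatible with a member of $J_\gamma$ for
stationarily many $\gamma$. For each such $\gamma$ choose
$r_\gamma\in J_\gamma\cap R_\alpha(J)$. On a stationary set, the pairs
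$(r_\gamma,\alpha)$ fit on the left one frame $\Phi$ which is right-good for
$\dot J$, and the string $r_\gamma(\gamma)$ does not depend on $\gamma$.
Replace the set $u_L$ of $\Phi$ by $\{n:r_\gamma(\gamma)(n)=1\}$, and take
$\ell\geq k$ above this set. The result is a frame for this $\ell$. It is
right-good for $\dot J$, and $(r_\gamma,\gamma)$ fits it on the left. Claim 4
follows by Lemma \ref{fodor}.

\bigskip
Let $I'_\alpha$ be the set of $p\in J_\alpha$ such that, for some $n\geq\ell$,
$p\forces n\in\tau$ and $p(\alpha)$ has length greater than $n$. This is open
and dense in $J_\alpha$. By Lemma \ref{extend} some frame $\Phi$ matches $I'$
and $J$. Take a left witness $p\in I'_\alpha$ and its integer $n$. Since
$p\forces\tau\setminus k\subseteq x_\alpha$, we have $p(\alpha)(n)=1$. So
$n\in u_L$, and therefore $n\notin u_R$.

Choose a right witness $q\in J_\beta$ with $\beta\notin\supp(p)$ and
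$\supp(p)\cap\supp(q)\subseteq D$. By Lemma \ref{union}, $p\cup q$ is a
condition. Its string at $\beta$ does not have a $1$ at $n$, so we can extend
it to have a $0$ there. The resulting condition forces
$$n\in\tau\setminus k,\qquad\tau\setminus k\subseteq x_\beta,\qquad
n\notin x_\beta,$$
which is a contradiction.

Thus $\tau\setminus x_\alpha$ is infinite for almost all $\alpha$. The
definition of the iteration does not mention frames, so we may repeat the whole
argument with the bits $0$ and $1$ interchanged in the Cohen coordinates. This
shows that $\tau\cap x_\alpha$ is also infinite for almost all $\alpha$. Hence
$\{x_\alpha:\alpha<\omega_1\}$ is a splitting family in the final model, and
Theorem \ref{main} is proved.
\qed

\bigskip
Remark. Forcing with finite cliques, without the extra points, can destroy a
splitting family. In $P(\omega)\times2^\omega$ join $(y,a)$ to $(y',a')$ iff
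$a\neq a'$ and $y\cap m=y'\cap m$ whenever $a\res m=a'\res m$. This graph is
open. Let $\Gamma$ be a dense set of vertices such that any finitely many of
their first coordinates have infinite intersection, and force with the finite
cliques in $\Gamma$.

Given a condition $p$, take a large $n$ which is in all its first coordinates.
For $s\in2^{\leq n+1}$ choose $f(s)\subseteq|s|$ so that
$f(s)\cap m=f(s\res m)$ for $m\leq|s|$, so that $f(a\res m)=y\cap m$ for
$(y,a)\in p$ and $m\leq n+1$, and so that $n\in f(s)$ when $|s|=n+1$. For each
$s\in2^{n+1}$ not yet used by $p$, add a vertex $(y,a)\in\Gamma$ with
$s\subseteq a$ and $y\cap(n+1)=f(s)$. This is a condition, and it forces $n$
into every first coordinate of the generic clique. So these coordinates have
infinite intersection. Now take the first coordinates of $\Gamma$ to be finite
modifications of the terms of a $\subseteq^*$-decreasing $\omega_1$-sequence
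whose $\alpha$th term is not split by $x_\alpha$. If the generic clique uses
uncountably many terms, then no $x_\alpha$ splits that intersection.

\bigskip
Remark. The cardinal $\spl$ is at most ${\mathfrak d}$, ${\rm non}({\cal M})$
and ${\rm non}({\cal N})$, but Theorem \ref{main} could not have been proved by
keeping one of these small. The next result is an easy use of the device of
multiplying by $2^\omega$, from Moore's proof \cite{moore} that OCA implies
OCA$_\infty$, and it may well be known.

\begin{theorem}\label{addn}
OCA implies ${\rm add}({\cal N})>\omega_1$.
\end{theorem}
\proof
By Bartoszy\'nski's characterization (see \cite{blass}) it is enough, given
$f_\alpha\in\omega^\omega$ for $\alpha<\omega_1$, to find sets $\psi(n)$ of
size at most $(n+1)2^n$ such that each $f_\alpha$ has $f_\alpha(n)\in\psi(n)$
for all but finitely many $n$. For each $\beta<\omega_1$ choose $\phi_\beta$
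with $|\phi_\beta(n)|\leq n+1$ which does this for all $\alpha<\beta$. If one
$\phi_\beta$ occurs uncountably often we are done. So assume that
$X=\{\phi_\beta:\beta<\omega_1\}$ is uncountable.

In $X\times2^\omega$ join $(\phi,a)$ to $(\phi',a')$ iff $\phi\neq\phi'$,
$a\neq a'$, and $\phi(n)=\phi'(n)$ whenever $a\res n=a'\res n$. This graph is
open. Suppose it is covered by sets $Y_k$, $k<\omega$. By the Baire category
theorem, for each $\phi\in X$ there are $k$ and $s$ such that
$\{a:(\phi,a)\in Y_k\}$ is dense in $[s]$. Two distinct $\phi$ and $\phi'$ have
the same $k$ and $s$ and agree on $|s|+1$. Choosing $a\supseteq s0$ and
$a'\supseteq s1$ gives an edge in $Y_k$. So the graph is not countably
chromatic, and it has an uncountable clique $C$. For $(\phi,a)\in C$ the set
$\phi(n)$ is determined by $a\res n$. Hence
$\psi(n)=\bigcup\{\phi(n):(\phi,a)\in C\}$ is as required.
\qed

\bigskip
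So under OCA all the cardinals in Cicho\'n's diagram are greater than
$\omega_1$, as are ${\mathfrak a}$, ${\mathfrak r}$, ${\mathfrak u}$ and
${\mathfrak i}$, while ${\mathfrak p}$, $\tow$, $\hh$ and $\spl$ can all be
$\omega_1$. We have not determined the groupwise density number in our model.

\begin{question}
Does OCA imply ${\mathfrak g}>\omega_1$?
\end{question}

\end{document}
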